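\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\trdeg}{\operatorname{trdeg}}

\begin{document}
\title{Constant reductions have the uniqueness property in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We prove that every finite non-empty set of constant reductions of an
algebraic function field $F|K$ is the set of all prolongations of a single
Gauss valuation, provided that the valuation of $K$ is henselian. There is no
restriction on the rank, the characteristic or the number of variables; the
case of one variable is due to Green, Matignon and Pop. We extend this result
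to Abhyankar valuations whose value groups satisfy a convexity condition, among
them all those which are trivial on $K$. Further, we construct a counterexample
for every type of monomial valuation that violates the condition. The
applications include projective models of $F|K$ with prescribed closed fibre.
\end{abstract}

\section{Introduction and main results}
In [D], Deuring began the study of the reduction of a function field $F|K$ in
one variable modulo a valuation of $K$. Every such reduction prolongs the Gauss
valuation of some subfield $K(t)$, but this Gauss valuation usually has other
prolongations as well. The uniqueness problem asks whether $t$ can be chosen so
that they disappear. For valuations of rank one it was studied by Matignon [M]
and Polzin [P], and for rational function fields by Matignon and Ohm [MO], who
also showed that some hypothesis on $K$ is needed. Green, Matignon and Pop
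[GMP1], [GMP2] treated finite sets of reductions and arbitrary rank. They tied
the problem to the local Skolem property of $K$, and the answer is positive in
particular when $K$ is henselian. The geometric counterpart is the contraction
of components in the closed fibre of a relative curve ([BLR], 6.7).

These results concern one variable. They cannot simply be iterated, because the
Gauss extension of a non-trivial henselian valuation is no longer henselian. To
our knowledge the problem has remained open in several variables. In the present
paper we solve it over henselian fields, and we determine the value groups for
which the solution carries over to all Abhyankar valuations.

\smallskip
We first fix our terminology. For a valuation $w$ of a field $L$, the symbols
$\cO_w$, $\cM_w$, $wL$ and $Lw$ denote valuation ring, maximal ideal, value
group and residue field. An element $a$ has value $wa$ and residue $aw$.
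Equivalent valuations are identified. We let $(K,v)$ be a valued field, possibly
trivially valued, and write $\cO=\cO_v$ and $\cM=\cM_v$. A bar over a polynomial
with coefficients in $\cO$ denotes its reduction modulo $\cM$. By $F|K$ we
denote a finitely generated extension of transcendence degree $n\geq 1$.

Every prolongation $w$ of $v$ to $F$ satisfies
\begin{equation}\label{ineq}
n\;\geq\;\trdeg Fw|Kv\,+\,\dim_\Q\bigl((wF/vK)\otimes\Q\bigr).
\end{equation}
It is an \textbf{Abhyankar valuation} if the two sides are equal, and a
\textbf{constant reduction} if $\trdeg Fw|Kv=n$.

Let $T=(x_1,\ldots,x_\rho,y_1,\ldots,y_\tau)$ be a transcendence basis of $F|K$.
A prolongation $u$ of $v$ to $K(T)$ is \textbf{monomial} if the $ux_i$ are
rationally independent over $vK$ and the $y_j$ are units whose residues are
algebraically independent over $Kv$. For $\rho=0$ this is the \textbf{Gauss
valuation} of $K(T)$. A set $V$ of valuations of $F$ has the \textbf{uniqueness
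property} if, for some $T$, it is the set of \emph{all} prolongations of a
monomial valuation $u$ of $K(T)$. In that case the ring
$\cO_V:=\bigcap_{w\in V}\cO_w$ is integral over $\cO_u$, so the property may be
read as a Noether normalization of $\cO_V$.

\begin{theorem}\label{A}
Assume that $(K,v)$ is henselian, and let $V$ be a finite non-empty set of
constant reductions of $F|K$. Then there is a transcendence basis $T$ of $F|K$
such that $V$ is the set of all prolongations of the Gauss valuation of $K(T)$.
If every $Fw|Kv$, $w\in V$, is separable, then $T$ can be chosen such that its
residues form a separating transcendence basis of every $Fw|Kv$.
\end{theorem}

The proof fibres a model of $F|K$ in curves by projecting from a point. All the
curves then pass through one finite scheme defined over $\cO$. Hensel's Lemma is
needed only to split this scheme, and so it is needed only over $K$.

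For general Abhyankar valuations, a set with the uniqueness property must at
least consist of prolongations of one monomial valuation. Under a condition on
the value group, this suffices:

\begin{theorem}\label{B}
Assume that $(K,v)$ is henselian. Let $T$ be a transcendence basis of $F|K$ and
$u$ a monomial valuation of $K(T)$ such that $vK$ is a convex subgroup of
$uK(T)$. Then every non-empty set of prolongations of $u$ to $F$ has the
uniqueness property.
\end{theorem}

Each Abhyankar valuation $w$ prolongs a monomial valuation. Hence $\{w\}$ has
the uniqueness property whenever the convex hull of $vK$ in $wF$ is torsion
modulo $vK$. This covers all Abhyankar valuations that are trivial on $K$, with
no hypothesis on $K$ or on the residue field. The convexity condition is the
exact one:

\begin{theorem}\label{C}
Let $(K,v)$ be any valued field and $u$ a monomial valuation of a rational
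function field $K(T)$ such that $vK$ is not convex in $uK(T)$. Then there are a
quadratic extension $F|K(T)$ and a prolongation $w$ of $u$ to $F$, with the same
value group and residue field as $u$, such that the following holds. For every
transcendence basis $T'$ of $F|K$, the restriction of $w$ to $K(T')$ has more
than one prolongation to $F$.
\end{theorem}

Theorems~\ref{B} and~\ref{C} classify value groups. We do not characterize the
individual valuations that have the uniqueness property when convexity fails,
and we do not treat non-henselian ground fields.

We end with two consequences of Theorem~\ref{A}. The first extends the
contraction theorem for curves to all dimensions, at the price of a birational
change of the generic fibre.

\begin{corollary}\label{model}
In the situation of Theorem~\ref{A} there is an integral flat $\cO$-scheme
$\cX$, finite over $\PP^n_\cO$ and with function field $F$, having the following
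property. Taking centers is a bijection from $V$ onto the set of generic points
of the closed fibre of $\cX$, and the center of $w$ has residue field $Fw$.
\end{corollary}

In particular, every constant reduction is realized on a projective model with
irreducible closed fibre. For the second consequence, recall that a valued field
is \textbf{defectless} if the degree of each finite extension equals the sum,
over all prolongations, of ramification index times inertia degree.

\begin{corollary}\label{equation}
In the situation of Theorem~\ref{A}, assume that $(K,v)$ is defectless, and that
$wF=vK$ and $Fw|Kv$ is separable for all $w\in V$. Then $F=K(T,\eta)$ for a
transcendence basis $T$ and an element $\eta$ whose monic minimal polynomial $P$
lies in $\cO[T][Y]$ and satisfies $\overline P=\prod_{w\in V}P_w$. Here the
$P_w$ are distinct and irreducible, and $Fw\cong Kv(T)[Y]/(P_w)$.
\end{corollary}

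All of these hypotheses hold if $K$ is algebraically closed. Over such a field,
every constant reduction is therefore obtained from one monic defining equation
that stays irreducible when its coefficients are reduced.

\section{Monomial valuations and their prolongations}
We shall use the following theorem ([B], Ch.~VI, \S10.3, Theorem~1) throughout.

\begin{theorem}\label{indep}
Let $w$ prolong $v$ to an extension of $K$. Take elements $x_i$ whose values are
rationally independent over $vK$, and units $y_j$ whose residues are
algebraically independent over $Kv$. Then the $x_i,y_j$ are algebraically
independent over $K$, and the value of a polynomial in them is the minimum of
the values of its terms. The field they generate over $K$ has value group
$vK\oplus\bigoplus_i\Z wx_i$, and its residue field is generated over $Kv$ by
the $y_jw$.
\end{theorem}

Thus a monomial valuation is determined by $v$ and the ordering of its value
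group. The next facts can be found in [B], Ch.~VI, \S\S7--8, or in [EP], Ch.~3.

\begin{lemma}\label{basic}
a) Let $V$ be a finite set of valuations of a field $L$ whose rings are pairwise
incomparable. Then the maximal ideals of $\cO_V$ are the $\cM_w\cap\cO_V$, and
the map $\cO_V\to\prod_{w\in V}Lw$ is surjective.

b) Let $L|E$ be finite, $u$ a valuation of $E$, and $\tilde u$ a prolongation of
$u$ to an algebraic closure $\tilde E$. The prolongations of $u$ to $L$ are the
$\tilde u\circ\sigma$, where $\sigma$ runs through the $E$-embeddings
$L\to\tilde E$. Their rings are pairwise incomparable, and the intersection of
these rings is the integral closure of $\cO_u$ in $L$.
\end{lemma}

We now choose one transcendence basis for several valuations by approximation,
as is done in [KK], Section~6.

\begin{lemma}\label{common}
Let $V$ be a finite non-empty set of constant reductions of $F|K$, and fix a
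transcendence basis of each $Fw|Kv$. Then there is a transcendence basis
$t=(t_1,\ldots,t_n)$ of $F|K$ in $\cO_V$ which has the chosen residues at every
$w\in V$. In particular, all $w\in V$ prolong the Gauss valuation of $K(t)$.
\end{lemma}
\begin{proof}
Suppose that $\cO_w\subseteq\cO_{w'}$ with $w,w'\in V$. Then $w'$ is the
coarsening of $w$ by a convex subgroup $\Delta$ of $wF$. Both valuations prolong
$v$, so $\Delta\cap vK=0$. As $wF/vK$ is torsion by (\ref{ineq}), we get
$\Delta=0$ and $w=w'$. Now apply Lemma~\ref{basic}~a) and Theorem~\ref{indep}.
\end{proof}

\begin{lemma}\label{separate}
Let $F|E$ be finite, $u$ a valuation of $E$, and $V$ a non-empty set of
prolongations of $u$ to $F$. There is $\eta_0\in F$ which has residue $0$ at the
members of $V$ and residue $1$ at all other prolongations. Its minimal
polynomial $P_0$ over $E$ lies in $\cO_u[Y]$ and reduces to $Y^a(Y-1)^c$ with
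$a\geq1$ and $c\geq0$.
\end{lemma}
\begin{proof}
The element exists by Lemma~\ref{basic}. By part b) of that lemma, every root of
$P_0$ has residue $0$ or $1$ under $\tilde u$, and the residue $0$ occurs.
\end{proof}

\section{Functions with prescribed poles}
This section contains the construction on which Theorems~\ref{A} and~\ref{B}
rest. Given a cover of the line whose fibre over the origin splits into two
parts, we produce a function with poles on one part and nowhere else. The
argument is an explicit form of the finiteness argument for $H^1$ behind the
contraction theorem in [BLR], 6.7. It is essential for us that it works over an
arbitrary ring.

\begin{theorem}\label{poles}
Let $R$ be a commutative ring and $P\in R[S][Y]$ a polynomial which is monic of
positive degree in $Y$. Assume that $P(0,Y)=G(Y)H(Y)$, where $G,H$ generate the
unit ideal of $R[Y]$. Then for every sufficiently large integer $m$ there is
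$\Psi\in R[S,S^{-1}][Y]$ with the following property.

Let $(L,\omega)$ be a valued field, $R\to\cO_\omega$ a ring homomorphism, and
$s\in L^\times$, $\eta\in L$ elements with $P(s,\eta)=0$. Put $f=\Psi(s,\eta)$.
\begin{itemize}
\item[a)] If $\omega s>0$ and $\omega G(\eta)>0$, then $\omega(s^mf-1)>0$.
\item[b)] In all other cases, $\omega f\geq0$.
\end{itemize}
\end{theorem}
\begin{proof}
We replace $R$ by the subring generated by the coefficients of $P$, $G$, $H$ and
of a relation $\alpha G+\beta H=1$. So we may assume that $R$ is noetherian. Let
$d=\deg_YP$ and
\[
B=R[S][Y]/(P),\qquad \widehat B=R[[S]][Y]/(P).
\]
These rings are free with basis $1,Y,\ldots,Y^{d-1}$ over $R[S]$ and $R[[S]]$,
respectively. Hence $B[S^{-1}]\cap\widehat B=B$ inside $\widehat B[S^{-1}]$, and
\[
B/SB\;=\;\widehat B/S\widehat B\;=\;R[Y]/(G)\times R[Y]/(H).
\]
As $\widehat B$ is $S$-adically complete, the idempotent $(1,0)$ lifts to an
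idempotent $e\in\widehat B$.

Let $k=\deg_SP$. Dividing $P$ by $S^{kd}$ shows that the element $S^{-k}Y$ of
$B[S^{-1}]$ is integral over $R[S^{-1}]$. The same is then true of every element
of
\[
A:=\bigoplus_{j=0}^{d-1}R[S^{-1}]\,S^{-kj}Y^j\;\subseteq\;B[S^{-1}].
\]
The $R$-module $N=\widehat B[S^{-1}]/(A+\widehat B)$ is generated by the classes
of the finitely many $S^{-i}Y^j$ with $0\leq j<d$ and $0<i<kj$. So it is
noetherian. Therefore, for every large $m\geq1$, the class of $S^{-m}e$ in $N$
is an $R$-linear combination of the classes of the $S^{-i}e$ with $0\leq i<m$.
This means that there are $\Psi\in A$, $q\in R[S]$ and $b\in\widehat B$ with
\begin{equation}\label{psi}
\Psi\;=\;S^{-m}(1+Sq)\,e+b .
\end{equation}

The element $g:=S^m\Psi$ lies in $B[S^{-1}]\cap\widehat B=B$, and its class
modulo $S$ is $(1,0)$. Choose $h\in B$ with $h\equiv1-e$ modulo
$S^m\widehat B$. Its class modulo $S$ is $(0,1)$. By (\ref{psi}) we have
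$(1-e)\Psi=(1-e)b$, so
\[
h\Psi\;\in\;(1-e)b+g\widehat B\;\subseteq\;\widehat B .
\]
It follows that $h\Psi\in B$.

Now take $(L,\omega)$, $s$ and $\eta$ as in the statement. They define a
homomorphism $B[S^{-1}]\to L$ which sends $\Psi$ to $f$. If $\omega s\leq0$,
then $R[S^{-1}]$ is mapped into $\cO_\omega$, and $\omega f\geq0$ by
integrality. Suppose that $\omega s>0$. Then $B$ is mapped into $\cO_\omega$,
and the induced map $B/SB\to L\omega$ factors through exactly one of the two
factors. It factors through the first if and only if $\omega G(\eta)>0$. In that
case $g$ has residue $1$, which is assertion a). Otherwise $h$ has residue $1$,
and $h\Psi\in B$ gives $\omega f\geq0$.
\end{proof}

\section{Constant reductions}
\noindent\textbf{Proof of Theorem~\ref{A}:}
Choose $t=(t_1,\ldots,t_n)$ by Lemma~\ref{common}, and let $u$ be the Gauss
valuation of $K(t)$. Take $\eta_0$ and $P_0$ from Lemma~\ref{separate}, applied
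to $u$ and $V$. The ring $\cO_u$ is the localization of $\cO[t]$ at $\cM\cO[t]$.
So there is $b\in\cO[t]$ with $\overline b\neq0$ and $bP_0\in\cO[t][Y]$.

\smallskip\noindent\emph{Choice of the center of projection.}
There are monic non-constant polynomials $p_i\in\cO[t_i]$, with separable
reductions, such that $\overline b$ is invertible in
\[
Kv[t]/(\overline p_1,\ldots,\overline p_n).
\]
If $Kv$ is infinite, we take linear polynomials defining a point at which
$\overline b$ does not vanish. If $Kv$ is finite, we take the $\overline p_i$
irreducible, their degrees being distinct primes larger than $\deg\overline b$.
The displayed ring is then a field, and $\overline b$ is non-zero in it for
reasons of degree.

Put $z_i=p_i(t_i)$ and $z=(z_1,\ldots,z_n)$. Multiplying $b$ by a lift of this
inverse, we may assume that
\begin{equation}\label{bone}
b\equiv1 \quad\mbox{modulo}\quad \cM\cO[t]+z_1\cO[t]+\cdots+z_n\cO[t].
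\end{equation}
The element $\eta:=b\eta_0$ is a root of the monic polynomial
\[
P_1:=b^{a+c}P_0(Y/b)\in\cO[t][Y],\qquad
\overline P_1=Y^a(Y-\overline b)^c .
\]
The ring $\cO[t]$ is free over $\cO[z]$ of rank $D=\prod_i\deg p_i$. Let
$P\in\cO[z][Y]$ be the norm of $P_1$. It is monic and divisible by $P_1$ in
$\cO[t][Y]$, so it also has the root $\eta$. The norm commutes with base change.
Hence (\ref{bone}) shows that the polynomial $P|_{z=0}\in\cO[Y]$ reduces to
$Y^{aD}(Y-1)^{cD}$. Since $(K,v)$ is henselian,
\begin{equation}\label{split}
P|_{z=0}=GH,\qquad \overline G=Y^{aD},\quad \overline H=(Y-1)^{cD},
\end{equation}
with monic $G,H\in\cO[Y]$. Their resultant is a unit, so they generate the unit
ideal.

\smallskip\noindent\emph{The new transcendence basis.}
We set
\[
s=z_n,\qquad z'=(z_1/s,\ldots,z_{n-1}/s),\qquad R=\cO[z'],\qquad E=K(z').
\]
Substituting $z_i=sz_i'$ for $i<n$, we regard $P$ as a polynomial in $s$ and $Y$
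over $R$. At $s=0$ it becomes the polynomial (\ref{split}), which does not
involve $z'$. So Theorem~\ref{poles} provides $m$ and $\Psi$, and we take $m$
prime to the characteristic exponent of $Kv$. Put $f=\Psi(s,\eta)\in F$. We
claim that $T=(z',f)$ is as required.

Let $w\in V$. The residues of the $z_i$ are algebraically independent over $Kv$.
Hence $w$ restricts to the Gauss valuation of $E=K(z')$, and $s$ is a unit whose
residue is transcendental over $Ew$. Moreover, $\eta w=0$. It follows that
$f\in\cO_w$, and that $fw$ is obtained by evaluating $\Psi$ at $(sw,0)$ through
the residue map $R\to Ew$. Choose a valuation $\lambda$ of $Fw$, trivial on
$Ew$, with $\lambda(sw)>0$. Since $\overline G(0)=0$, part a) of
Theorem~\ref{poles} applies to $(Fw,\lambda)$ and gives
\begin{equation}\label{respole}
\lambda\bigl((sw)^m fw-1\bigr)>0 .
\end{equation}
Thus $\lambda(fw)<0$, and $fw$ is transcendental over $Ew$. By
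Theorem~\ref{indep}, $T$ is a transcendence basis of $F|K$ and $w$ prolongs the
Gauss valuation of $K(T)$.

Conversely, let $w$ be any prolongation of the Gauss valuation of $K(T)$. As
$fw$ is transcendental over $Ew$, there is a valuation $\lambda$ of $Fw$,
trivial on $Ew$, with $\lambda(fw)<0$. Let $\omega$ be the composite valuation
of $F$, whose ring is the preimage of $\cO_\lambda$ in $\cO_w$. Then
$R\subseteq\cO_\omega$, $\cM\subseteq\cM_\omega$ and $\omega f<0$. By
Theorem~\ref{poles},
\[
\omega s>0,\qquad \omega G(\eta)>0,\qquad
s^mf\in\cO_\omega^\times\subseteq\cO_w^\times .
\]
Since $wf=0$, the last relation gives $ws=0$. The first then gives
$\lambda(sw)>0$, so $sw$ is transcendental over $Ew$. Consequently, the residues
$z_iw$ are algebraically independent over $Kv$. The $t_i$ are integral over
$\cO[z]$, so they lie in $\cO_w$, and their residues are algebraically
independent as well. This proves that $w$ prolongs $u$.

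It remains to see that $w\in V$. All $z_i$ lie in $\cM_\omega$, and therefore
the $t_i$ and $\eta$ lie in $\cO_\omega$. From (\ref{bone}) we obtain
$\omega b=0$. From $\omega G(\eta)>0$ and $\overline G=Y^{aD}$ we obtain
$\omega\eta>0$. Hence $\omega\eta_0>0$, which excludes $\eta_0w=1$. By the
choice of $\eta_0$, we conclude that $w\in V$.

\smallskip\noindent\emph{Separability.}
Assume that all $Fw|Kv$, $w\in V$, are separable. We choose $t$ such that its
residues are separating at each $w\in V$. For each such $w$, take a primitive
element of $Fw|Kv(tw)$ which is integral over $Kv[tw]$, and regard its
discriminant as a non-zero polynomial $\delta_w\in Kv[t]$. We start the above
construction with a $b$ whose reduction is divisible by all $\delta_w$.

Fix $w\in V$ and let $\Omega$ be a separable closure of $Ew$. The $z_iw$ lie in
the maximal ideal of $\Omega[[sw]]$, and the $\overline p_i$ are separable. So
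Hensel's Lemma embeds $Kv[tw]$ into $\Omega[[sw]]$ over $Kv[zw]$. By
(\ref{bone}), $\delta_w$ becomes a unit there. A second application of Hensel's
Lemma embeds $Fw$ into $\Omega((sw))$ over $Ew(sw)$. Taking for $\lambda$ the
induced valuation, (\ref{respole}) reads
\[
fw=(sw)^{-m}+\mbox{terms of higher order}.
\]
As $m\neq0$ in $Kv$, the derivative of $fw$ with respect to $sw$ is non-zero.
The extension $Fw|Ew(sw)$ is finite and separable, so the space of differentials
of $Fw|Ew$ has dimension one. We have just seen that $d(fw)$ spans it. Therefore
$Fw$ is separable over $Ew(fw)=Kv(Tw)$.
\hfill$\Box$

\medskip\noindent\textbf{Proof of Corollary~\ref{model}:}
Let $T=(t_1,\ldots,t_n)$ now denote the basis given by Theorem~\ref{A}, and $u$
its Gauss valuation. By Lemma~\ref{basic}, $\cO_V$ is the integral closure of
$\cO_u$ in $F$. By the same lemma we can choose $\eta_1,\ldots,\eta_r\in\cO_V$
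such that $A=\cO_u[\eta_1,\ldots,\eta_r]$ has field of fractions $F$ and maps
onto $\prod_{w\in V}Fw$. After multiplication by units of $\cO_u$, the $\eta_j$
are integral over $\cO[T]$.

Take a variable $X_0$ over $F$ and put $X_i=t_iX_0$. For large $k$, the elements
$X_0^k\eta_j$ are integral over $\cO[X_0,\ldots,X_n]$. We define
\[
\cX=\operatorname{Proj}\,\cO[X_0,\ldots,X_n,X_0^k\eta_1,\ldots,X_0^k\eta_r].
\]
This scheme is integral, is finite over $\PP^n_\cO$, and has function field $F$.
It is flat because it is torsion-free over $\cO$.

Since $\PP^n_\cO$ is normal, going-down and incomparability show that the
generic points of the closed fibre of $\cX$ are the points above the generic
point of $\PP^n_{Kv}$. The local ring of the latter is $\cO_u$. So the points in
question are the maximal ideals of $A$. As $\cO_V$ is integral over $A$, these
are the ideals $\cM_w\cap A$ with $w\in V$. They are distinct and have the
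residue fields $Fw$, because $A\to\prod_{w\in V}Fw$ is surjective.
\hfill$\Box$

\medskip\noindent\textbf{Proof of Corollary~\ref{equation}:}
Take $T$ from Theorem~\ref{A} with separating residues, and let $u$ be its Gauss
valuation. The Generalized Stability Theorem ([K], Theorem~1.1) states that a
function field with an Abhyankar valuation over a defectless field is again
defectless. We apply it to $(K(T),u)$. As $V$ contains every prolongation of $u$
and all ramification indices are $1$, we obtain
\begin{equation}\label{degree}
[F:K(T)]=\sum_{w\in V}[Fw:K(T)u].
\end{equation}
Choose primitive elements of the separable extensions $Fw|K(T)u$. The field
$K(T)u$ is infinite, so after adding suitable elements of it we may assume that
their minimal polynomials are distinct. Lift them to one element $\eta\in\cO_V$.
Multiplying $\eta$ by a unit of $\cO_u$, we achieve that its minimal polynomial
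$P$ over $K(T)$ lies in $\cO[T][Y]$. The residues $\eta w$ are still primitive,
and their minimal polynomials $P_w$ are still distinct. Each $P_w$ divides
$\overline P$. By (\ref{degree}), this forces $\deg P=[F:K(T)]$ and
$\overline P=\prod_{w\in V}P_w$.
\hfill$\Box$

\section{The general case}
To prove Theorem~\ref{B} we need the opposite extreme, in which the
transcendence degree is accounted for by the value group alone. There the center
of projection will be the fixed point of a toric chart. The chart is supplied by
the following lemma, which goes back to Zariski's use of the Perron algorithm;
see [El], Theorem~2.2, and [KK], Lemma~4.2.

\begin{lemma}\label{perron}
Given finitely many non-negative elements of a finitely generated ordered
abelian group, there is a $\Z$-basis of the group, consisting of positive
elements, in which all of them have non-negative coordinates.
\end{lemma}

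\begin{lemma}\label{trivial}
Let $x=(x_1,\ldots,x_n)$ be a transcendence basis of $F|K$, and $u$ a valuation
of $K(x)$, trivial on $K$, for which the $ux_i$ are rationally independent. Let
$V$ be a non-empty set of prolongations of $u$ to $F$. Then there are a
transcendence basis $x'$ and a valuation $u'$ of $K(x')$ of the same kind such
that $V$ is the set of all prolongations of $u'$.
\end{lemma}
\begin{proof}
Take $\eta_0$ and $P_0$ from Lemma~\ref{separate}. Write the coefficients of
$P_0$ as fractions of Laurent polynomials in $x$ with a common denominator $b$.
Dividing by the term of least value in $b$, we may assume that $bu=1$. Then
$\eta:=b\eta_0$ is a root of the monic polynomial $P:=b^{a+c}P_0(Y/b)$, which
reduces to $Y^a(Y-1)^c$. By Theorem~\ref{indep}, the coefficients of $P$ are
$K$-linear combinations of Laurent monomials of non-negative value.

Lemma~\ref{perron} gives a basis $z_1,\ldots,z_n$ of the group of Laurent
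monomials such that all $uz_i>0$ and $P\in K[z][Y]$. Then
$P|_{z=0}=Y^a(Y-1)^c$. We number the $z_i$ such that $s:=z_n$ has the least
value, and put $z'_i=z_i/s$ for $i<n$ and $R=K[z']$. We apply
Theorem~\ref{poles} to $P$, regarded as a polynomial in $s$ and $Y$ over $R$,
with $G=Y^a$ and $H=(Y-1)^c$. Let $f=\Psi(s,\eta)$ and $x'=(z',f)$.

For $w\in V$ we have $R\subseteq\cO_w$, $ws>0$ and $w\eta>0$. Hence
\[
wz_i'=uz_i',\qquad wf=-m\,us .
\]
These $n$ values are rationally independent and do not depend on $w$. So $x'$ is
a transcendence basis, and all $w\in V$ restrict to the same monomial valuation
$u'$ of $K(x')$.

Conversely, let $\omega$ be a prolongation of $u'$ to $F$, with values in the
divisible hull of $u'K(x')$. Then $R\subseteq\cO_\omega$ and $\omega f<0$.
Theorem~\ref{poles} gives $\omega\eta>0$ and $m\,\omega s=-\omega f=m\,us$. Thus
$\omega$ and $u$ agree on $s$ and on the $z_i'$. By Theorem~\ref{indep}, they
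agree on $K(z',s)=K(x)$. Finally, $\omega\eta_0=\omega\eta>0$ shows that
$\omega\in V$.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{B}:}
Write $T=(x,y)$ with $x=(x_1,\ldots,x_\rho)$ and $y=(y_1,\ldots,y_\tau)$, and let
$V$ be the given set. In view of Theorem~\ref{A} we may assume that $\rho\geq1$.

For $w\in V$, let $w^\circ$ be the coarsening of $w$ by the convex hull of $vK$
in $wF$, and let $\overline w$ be the valuation that $w$ induces on $Fw^\circ$.
By hypothesis, this convex hull meets $uK(T)$ in $vK$. So all $w^\circ$ prolong
one and the same valuation of $K(T)$, which is trivial on $K(y)$ and gives the
$x_i$ rationally independent values. It follows that the distinct members of
$V^\circ:=\{w^\circ\mid w\in V\}$ have incomparable rings. It also follows that
$Fw^\circ$ is finite over $K(y)$, and that $\overline w$ prolongs the Gauss
valuation of $K(y)$.

For each $\nu\in V^\circ$ there is a transcendence basis $y^{(\nu)}$ of $F\nu|K$
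whose Gauss valuation has exactly the prolongations
\[
\{\overline w\mid w\in V,\ w^\circ=\nu\}
\]
to $F\nu$. For $\tau\geq1$ this is Theorem~\ref{A}. For $\tau=0$ it holds
because $(K,v)$ is henselian. By Lemma~\ref{basic}~a) we find a tuple
$y'\in F^\tau$ with residue $y^{(\nu)}$ at every $\nu\in V^\circ$.

All $\nu\in V^\circ$ are trivial on $K':=K(y')$. By Theorem~\ref{indep}, $x$ is
a transcendence basis of $F|K'$, and the $\nu\in V^\circ$ have a common
restriction to $K'(x)$. We can therefore apply Lemma~\ref{trivial} over $K'$. It
yields a transcendence basis $x'$ of $F|K'$ and a monomial valuation $u^\circ$
of $K'(x')$, with residue field $K'$, whose set of prolongations to $F$ is
$V^\circ$.

Let $u'$ be the composite of $u^\circ$ with the Gauss valuation of $K'=K(y')$.
It is monomial with respect to $(x',y')$. Its prolongations to the finite
extension $F$ are the composites of a prolongation $\nu$ of $u^\circ$ with a
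prolongation of the Gauss valuation of $K'$ to $F\nu$. By the choice of $y'$,
these composites are precisely the members of $V$.
\hfill$\Box$

\section{Counterexamples for the remaining value groups}
The proof of Theorem~\ref{C} uses an elliptic curve with multiplicative
reduction. The sum of the conjugates of a point over a rational function field
is a constant point. We shall see that this is impossible if all conjugates have
the same irrational position on the cycle of the reduction.

Let $(L,\omega)$ be a valued field and $a\in L^\times$ with $\omega a>0$. The
equation
\[
\Phi:=Y^2+XY-X^3-a=0
\]
has discriminant $\Delta=-a(1+432a)$. It defines an elliptic curve $C$ with
$j$-invariant $1/\Delta$. For a point $Q\in C(L)$ with coordinates in
$\cO_\omega$, we put
\[
\theta(Q)=\min\{\omega\Phi_X(Q),\ \omega\Phi_Y(Q),\ \tfrac12\omega\Delta\},
\]
where $\Phi_X=Y-3X^2$ and $\Phi_Y=2Y+X$ are the partial derivatives. For all
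other points, including the origin, we put $\theta(Q)=0$.

\begin{lemma}\label{tate}
Let $Q_i=(\xi_i,\eta_i)\in C(L)$ for $1\leq i\leq d$. Assume that
$\omega\xi_i=\gamma<\omega\eta_i$ for all $i$, where $0<2\gamma<\omega a$. Then
\[
\theta(Q_1+\cdots+Q_d)=\min_{0\leq k\leq d}|d\gamma-k\,\omega a| .
\]
\end{lemma}
\begin{proof}
We may assume that $L$ is algebraically closed. For fixed $d$, the assertion is
a first order sentence about valued fields. The theory of algebraically closed,
non-trivially valued fields of given characteristic and residue characteristic
is complete [R]. So we may also assume that $L$ is complete of rank one.

By Tate's theory [T], $C$ is then isomorphic to the curve
\[
C_q:\ Y^2+XY=X^3+a_4X+a_6,\qquad a_4,a_6\in q\cO_\omega ,
\]
for some $q$ with $\omega q=\omega a$. Moreover, there is a group isomorphism
$L^\times/q^\Z\to C_q(L)$, given by
\[
X(z)=\sum_{k\in\Z}\frac{q^kz}{(1-q^kz)^2}-2s_1,\qquad
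Y(z)=\sum_{k\in\Z}\frac{(q^kz)^2}{(1-q^kz)^3}+s_1,
\]
with a constant $s_1\in q\cO_\omega$.

Both Weierstrass equations are integral, and their discriminants have the same
value. Hence the change of coordinates between them is invertible over
$\cO_\omega$. It transforms the gradient of the equation by a fixed matrix in
$\mathrm{GL}_2(\cO_\omega)$. So $\theta$ may be computed on $C_q$ by the same
formula. Call the reduction of $(\Phi_X(Q):\Phi_Y(Q))$ in $\PP^1(L\omega)$ the
direction of $Q$. Whether two points have the same direction can likewise be
decided on $C_q$.

Consider the point of $C_q$ with parameter $z$, where
$|\omega z|\leq\frac12\omega q$. The series give the following.
\begin{itemize}
\item If $\omega z=0$, the point has non-singular reduction, and $\theta=0$.
\item If $0<\omega z<\frac12\omega q$, then $X(z)-z$ and $Y(z)$ have values
larger than $\omega z$. So $\theta=\omega z$, and the direction is $(0:1)$.
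\item The parameter $z^{-1}$ gives the point $(X(z),-X(z)-Y(z))$. So if
$-\frac12\omega q<\omega z<0$, then $\theta=-\omega z$, and the direction is
$(1:1)$.
\item If $|\omega z|=\frac12\omega q$, both coordinates have value at least
$\frac12\omega q$, and $\theta=\frac12\omega q$.
\end{itemize}
For arbitrary $z$, therefore, $\theta$ is the distance from $\omega z$ to
$\Z\,\omega q$.

By assumption, all $Q_i$ have $\theta=\gamma$ and the same direction. So their
parameters can be chosen with one common value, which is $\gamma$ or $-\gamma$.
The product of these parameters has value $\pm d\gamma$, and the lemma follows.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{C}:}
The convex hull of $vK$ has a non-zero saturated image in $uK(T)/vK\cong\Z^\rho$.
So this image contains a member of a basis. After an invertible monomial
substitution in $x_1,\ldots,x_\rho$, we may assume that $ux_1$ lies in the
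convex hull. Multiplying $x_1$ by a constant, we obtain an element $x$ whose
value $\gamma$ is not torsion modulo $vK$ and satisfies $0<2\gamma<va$ for some
$a\in K^\times$.

Let $C$ be the above curve for this $a$, and let $F=K(T)(\eta)$, where
$\Phi(x,\eta)=0$. This extension is quadratic, since $\Phi$ is absolutely
irreducible and $K(T)|K(x)$ is purely transcendental. The element $\zeta=\eta/x$
satisfies
\[
\zeta^2+\zeta=x+a/x^2\in\cM_u .
\]
By Hensel's Lemma, $F$ embeds into the henselization of $(K(T),u)$ in such a way
that $\zeta$ has residue $0$. The induced valuation $w$ has the same value group
and residue field as $u$, and $wx=\gamma<w\eta$.

Suppose that $w$ is the only prolongation of its restriction to $K(T')$, for
some transcendence basis $T'$. Extend $w$ to a valuation $\omega$ of an
algebraic closure $L$ of $F$, and let $\sigma_1,\ldots,\sigma_d$ be the
$K(T')$-embeddings of $F$ into $L$. Each $\omega\circ\sigma_i$ prolongs the
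restriction of $w$ to $K(T')$ and hence is equivalent to $w$. As $wF$ lies in
the divisible hull of $wK(T')$, it even takes the same values as $w$. Thus the
points $Q_i=(\sigma_ix,\sigma_i\eta)\in C(L)$ satisfy the hypothesis of
Lemma~\ref{tate}. For $Q=Q_1+\cdots+Q_d$ we conclude that
\begin{equation}\label{position}
\theta(Q)\equiv\pm d\gamma\quad\mbox{modulo } vK .
\end{equation}

On the other hand, $Q$ is fixed by all automorphisms of $L|K(T')$. So it is
rational over a finite purely inseparable extension of $K(T')$. Such an
extension is contained in a rational function field over the algebraic closure
$\tilde K$ of $K$. Every rational map from a projective space to an elliptic
curve is constant. Hence $Q\in C(\tilde K)$, and $\theta(Q)$ lies in the
divisible hull of $vK$. This contradicts (\ref{position}), because $\gamma$ is
not torsion modulo $vK$.
\hfill$\Box$

\end{document}
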